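\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\B{\mathbb B}
\def\dvH{dv_{\mathbb H^n}}

\title{A short proof of the sharp Hardy--Moser--Trudinger inequality in dimension $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: 26D10, 35A23, 46E35}
\footnotetext{\emph{Key words and phrases}: Hardy--Moser--Trudinger inequality, gradient remainder, hyperbolic space}}

\begin{abstract}
We give a short proof of V.~H. Nguyen's singular Hardy--Moser--Trudinger inequality in the unit ball $\B^n$, for all $n\geq2$ and all singular weights $|x|^{-\beta}$, $0\leq\beta<n$. One integration by parts shows that
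\[
\int_{\B^n}|\nabla u|^n dx-\Big(\frac{2(n-1)}n\Big)^n\int_{\B^n}\frac{|u|^n}{(1-|x|^2)^n}dx
\geq\int_{\B^n}\Big(\frac{1-|x|}{1+|x|}\Big)^{\frac{n-1}n}|\nabla u|^n dx .
\]
For radial $u$, an explicit change of variable turns the right-hand side into the energy in Moser's one-dimensional inequality, and the theorem follows. No Green function, elliptic equation, blow-up analysis or Hardy--Sobolev inequality is used. The same change of variable gives the inequality in hyperbolic space that was conjectured by Mancini, Sandeep and Tintarev and proved by Nguyen.
\end{abstract}

\section{Introduction}

Let $\B^n$ be the unit ball of $\R^n$, $n\geq2$, let $\omega_{n-1}$ be the area of its boundary, and put $\alpha_n=n\omega_{n-1}^{1/(n-1)}$. The space $W_0^{1,n}(\B^n)$ is the borderline case of the Sobolev embedding: its elements may be unbounded, but they are exponentially integrable \cite{T}. The sharp statement is Moser's inequality \cite{M},
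\begin{equation}\label{eq:MT}
\sup_{u\in W_0^{1,n}(\B^n),\ \|\nabla u\|_{L^n}\leq1}\int_{\B^n}e^{\alpha_n|u|^{\frac n{n-1}}}dx<\infty .
\end{equation}
Adimurthi and Sandeep \cite{AS} showed that when $dx$ is replaced by $|x|^{-\beta}dx$, $0\leq\beta<n$, the best exponent becomes $(1-\frac\beta n)\alpha_n$.

The Dirichlet energy also controls the decay of $u$ at the boundary. The sharp Hardy inequality says that the functional
\[
\mathcal H(u)=\int_{\B^n}|\nabla u|^n dx-\Big(\frac{2(n-1)}n\Big)^n\int_{\B^n}\frac{|u|^n}{(1-|x|^2)^n}dx
\]
is nonnegative on $W_0^{1,n}(\B^n)$. For $n=2$, Wang and Ye \cite{WY} discovered that \eqref{eq:MT} remains true under the weaker constraint $\mathcal H(u)\leq1$, and X.~Wang \cite{W} added the singular weight. Both used blow-up analysis. The case $n\geq3$ is the main theorem of Nguyen \cite[Theorem 1.1]{N}. Our purpose is to prove these inequalities by one short argument.

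\begin{theorem}\label{MAIN}
Let $n\geq2$ and $0\leq\beta<n$. Every $u\in W_0^{1,n}(\B^n)$ with $\mathcal H(u)\leq1$ satisfies
\begin{equation}\label{eq:main}
\int_{\B^n}e^{(1-\frac\beta n)\alpha_n|u|^{\frac n{n-1}}}|x|^{-\beta}dx
\leq\frac{\omega_{n-1}\,e^{4(n-\beta)}}{n-\beta}\,M_n,
\end{equation}
where $M_n$ is the constant, depending only on $n$, in Moser's inequality \eqref{eq:Moser} below.
\end{theorem}

The exponent cannot be increased, because $\mathcal H(u)\leq\|\nabla u\|_{L^n}^n$. The choice $u=0$ shows that the bound has the right order as $\beta\to n$.

The argument also yields the second result of Nguyen \cite[Theorem 1.2]{N}, whose case $\beta=0$ had been conjectured by Mancini, Sandeep and Tintarev \cite[Conjecture 5.2]{MST}. Write $E_n(t)=e^t-\sum_{j=0}^{n-1}t^j/j!$.

\begin{theorem}\label{HYP}
Let $n\geq2$ and $0\leq\beta<n$. Then
\begin{equation}\label{eq:hyp}
\sup_{u\in W_0^{1,n}(\B^n),\ \mathcal H(u)\leq1}\int_{\B^n}
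\frac{E_n\big((1-\frac\beta n)\alpha_n|u|^{\frac n{n-1}}\big)}{(1-|x|^2)^n}\,|x|^{-\beta}dx<\infty .
\end{equation}
\end{theorem}

We know of two earlier approaches for $n\geq3$. Both symmetrize in hyperbolic space and then change the radial variable. In \cite{N}, which extends the planar argument of \cite{N2}, the new variable is defined by the Green function of the $n$-Laplacian with the Hardy potential. This function is not explicit. Its existence is deduced from the theory of Pinchover and Tintarev \cite{PT} and the Hardy--Sobolev inequality of \cite{MST}. One must then establish its symmetry, its monotonicity, its decay at the boundary and its expansion at the pole.

The second approach is due to Liang, Lu, Wang and Yang \cite{LLWY}. It was recently refined by Do, Ganguly, Lam and Lu \cite[Theorem 1.7]{DGLL}, who obtain the case $\beta=0$ of both theorems under a still weaker constraint, and whose account of \cite{LLWY} we follow. Here the change of variable is explicit, but it maps $\B^n$ onto the whole of $\R^n$, where the Dirichlet energy alone does not control a function. One therefore bounds $\mathcal H$ from below by a Dirichlet energy plus a weighted $L^n$ term. The proofs in \cite[Section 7]{DGLL} then call on a Hardy--Trudinger--Moser inequality on $\R^n$ and on the Hardy--Sobolev--Maz'ya inequality in hyperbolic space.

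Our proof replaces this machinery by the elementary inequality
\begin{equation}\label{eq:key}
\mathcal H(u)\geq\int_{\B^n}w(|x|)\,|\nabla u|^n dx,\qquad w(r)=\Big(\frac{1-r}{1+r}\Big)^{\frac{n-1}n}.
\end{equation}
The weight has two useful features. It equals $1+O(r)$ at the origin, so the sharp exponent is not lost. It also vanishes so slowly at $r=1$ that $w^{-1/(n-1)}$ is integrable, so the Dirichlet boundary condition survives the change of variable. As a result, the proof of Theorem \ref{MAIN} quotes only symmetrization and Moser's inequality for radial functions.

Several ideas are borrowed. The reduction to radial functions is that of \cite{WY,N}. The plan of spending one part of the energy on the Hardy term, and straightening the rest by a radial change of variable, comes from \cite{N18,N2,N}. Removing $\beta$ by scaling goes back to \cite{AS}, and the splitting of the ball in the proof of Theorem \ref{HYP} is taken from \cite{N}. We prove \eqref{eq:key} by the classical vector field method for Hardy inequalities; see \cite{Mi}, and \cite{BFT}, where remainders involving the gradient also appear. What we add is the choice of $w$ and the observation that \eqref{eq:key} is enough.

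Section 2 contains the reduction to radial functions, the proof of \eqref{eq:key} and the change of variable. The two theorems are proved in Section 3.

\section{Preliminaries}

Throughout, $r=|x|$, and a radial function is identified with its profile on $(0,1)$.

\subsection{Reduction to radial functions}

Let $\dvH=2^n(1-r^2)^{-n}dx$ be the hyperbolic volume on $\B^n$. For $u\in W_0^{1,n}(\B^n)$, let $u^*$ be the nonnegative, radial, non-increasing function that has the same distribution as $|u|$ with respect to $\dvH$. The Hardy term in $\mathcal H$ is a multiple of $\int|u|^n\dvH$, so it is the same for $u$ and $u^*$. The energy $\int|\nabla u|^ndx$ equals the hyperbolic $n$-energy, by conformal invariance. Hence the P\'olya--Szeg\H o inequality in hyperbolic space \cite{Ba} gives $u^*\in W_0^{1,n}(\B^n)$ and $\|\nabla u^*\|_{L^n}\leq\|\nabla u\|_{L^n}$. Thus $\mathcal H(u^*)\leq\mathcal H(u)$.

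By the Hardy--Littlewood inequality,
\[
\int_{\B^n}\Phi(|u|)\,W(r)\,\dvH\leq\int_{\B^n}\Phi(u^*)\,W(r)\,\dvH
\]
whenever $\Phi\geq0$ is continuous and non-decreasing and $W\geq0$ is non-increasing. The integrals in \eqref{eq:main} and \eqref{eq:hyp} have this form, with $W=2^{-n}r^{-\beta}(1-r^2)^n$ and $W=2^{-n}r^{-\beta}$ respectively. In both theorems we may therefore assume that $u$ is radial and nonnegative.

\subsection{A Hardy inequality with a gradient remainder}

Put $q(r)=\frac{2(n-1)}{n(1-r^2)}$, so that $\mathcal H(u)=\int_{\B^n}(|\nabla u|^n-q^n|u|^n)\,dx$. In this notation \eqref{eq:key} reads as follows.

\begin{lemma}\label{Hardy}
For every $u\in W_0^{1,n}(\B^n)$,
\[
\int_{\B^n}q^n|u|^n dx\leq\int_{\B^n}(1-w)|\nabla u|^n dx .
\]
\end{lemma}

\begin{proof}
Let $F=(1-w)(rq)^{n-1}\geq0$. We have
\[
w'=-qw,\qquad (n-1)\frac{(rq)'}{rq}=(n-1)\frac{1+r^2}{r(1-r^2)}\geq nq,
\]
the inequality being just $1+r^2\geq2r$. Therefore
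\[
F'\geq\big[qw+nq(1-w)\big](rq)^{n-1}=\big[1+(n-1)(1-w)\big]q^nr^{n-1}.
\]
Let $u\in C_0^\infty(\B^n)$, fix $\theta\in S^{n-1}$ and set $h(r)=u(r\theta)$. Since $F(0)=0$ and $h$ vanishes near $r=1$, integration by parts and Young's inequality $na^{n-1}b\leq(n-1)a^n+b^n$ give
\begin{align*}
\int_0^1\big[1+(n-1)(1-w)\big]q^n|h|^nr^{n-1}dr
&\leq\int_0^1F'|h|^ndr
\leq\int_0^1(1-w)\,n\,(q|h|)^{n-1}|h'|\,r^{n-1}dr\\
&\leq\int_0^1(1-w)\big[(n-1)q^n|h|^n+|h'|^n\big]r^{n-1}dr .
\end{align*}
The terms containing $(n-1)(1-w)$ cancel. Using $|h'|\leq|\nabla u|$ and integrating in $\theta$, we get the lemma for $u\in C_0^\infty(\B^n)$. Density and Fatou's lemma extend it to $W_0^{1,n}(\B^n)$.
\end{proof}

\subsection{A transformation of radial functions}

Define
\[
s(r)=\int_r^1\Big(\frac{1+t}{1-t}\Big)^{\frac1n}\frac{dt}t,\qquad 0<r\leq1 .
\]
This variable is chosen so that $w\,r^{n-1}|s'|^{n-1}=1$. Since
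\[
1\leq\Big(\frac{1+t}{1-t}\Big)^{\frac1n}\leq\Big(\frac{1+t}{1-t}\Big)^{\frac12}
=1+\frac{\sqrt{1+t}-\sqrt{1-t}}{\sqrt{1-t}}\leq1+\frac{2t}{\sqrt{1-t}},
\]
we have $-\ln r\leq s(r)\leq4-\ln r$. So $s$ is a decreasing homeomorphism of $(0,1]$ onto $[0,\infty)$, smooth on $(0,1)$, and
\begin{equation}\label{eq:s}
r\leq e^{4-s(r)},\qquad \frac1r\leq|s'(r)| .
\end{equation}

Let $u\in W_0^{1,n}(\B^n)$ be radial and nonnegative. Its profile is absolutely continuous on each interval $[\varepsilon,1]$, $\varepsilon>0$, and vanishes at $r=1$. Define $f\geq0$ by
\begin{equation}\label{eq:f}
f(s(r))=\omega_{n-1}^{1/n}\,u(r).
\end{equation}
Then $f$ is continuous on $[0,\infty)$, locally absolutely continuous on $(0,\infty)$, and $f(0)=0$. By the choice of $s$ and Lemma \ref{Hardy},
\begin{equation}\label{eq:energy}
\int_0^\infty|f'|^nds=\omega_{n-1}\int_0^1\frac{|u'|^n}{|s'|^{n-1}}\,dr
=\int_{\B^n}w|\nabla u|^ndx\leq\mathcal H(u).
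\end{equation}
In particular, $f$ is absolutely continuous up to $s=0$.

\section{Proof of Theorems \ref{MAIN} and \ref{HYP}}

We use Moser's inequality \cite{M} in its one-dimensional form. There is a constant $M_n<\infty$ such that, if $f$ is locally absolutely continuous on $[0,\infty)$, $f(0)=0$ and $\int_0^\infty|f'|^nds\leq1$, then
\begin{equation}\label{eq:Moser}
\int_0^\infty e^{\gamma\left(|f(s)|^{\frac n{n-1}}-s\right)}ds\leq\frac{M_n}\gamma\qquad\text{for all }\gamma>0 .
\end{equation}
For $\gamma=1$ this is \eqref{eq:MT} for the radial function $\alpha_n^{-(n-1)/n}f(-n\ln|x|)$. For general $\gamma$, apply that case to $\gamma^{(n-1)/n}f(s/\gamma)$, which has the same energy as $f$.

\begin{proof}[Proof of Theorem \ref{MAIN}]
By \S2.1 we may take $u$ radial and nonnegative. Define $f$ by \eqref{eq:f} and put $\gamma=n-\beta$, so that $(1-\frac\beta n)\alpha_nu(r)^{\frac n{n-1}}=\gamma f(s(r))^{\frac n{n-1}}$. By \eqref{eq:energy}, $f$ is admissible in \eqref{eq:Moser}. Using first \eqref{eq:s} and then \eqref{eq:Moser}, we obtain
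\begin{align*}
\int_{\B^n}e^{(1-\frac\beta n)\alpha_nu^{\frac n{n-1}}}|x|^{-\beta}dx
&=\omega_{n-1}\int_0^1e^{\gamma f(s(r))^{\frac n{n-1}}}\,r^\gamma\,\frac{dr}r\\
&\leq\omega_{n-1}e^{4\gamma}\int_0^\infty e^{\gamma\left(f(s)^{\frac n{n-1}}-s\right)}ds
\leq\frac{\omega_{n-1}e^{4\gamma}}\gamma\,M_n.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{HYP}]
Let $u$, $f$ and $\gamma$ be as in the previous proof, and let $C$ denote constants depending only on $n$ and $\beta$. The part of the integral in \eqref{eq:hyp} over $\{r\leq\frac12\}$ is at most $(4/3)^n$ times the left-hand side of \eqref{eq:main}, so it is bounded.

Now let $\frac12<r<1$ and $s=s(r)$. H\"older's inequality and \eqref{eq:energy} give $f(s)^{\frac n{n-1}}\leq s$, and $s\leq4+\ln2$. As $E_n(t)\leq t^ne^t$ for $t\geq0$, it follows that
\[
E_n\big(\gamma f(s)^{\frac n{n-1}}\big)\leq Cf(s)^{\frac n{n-1}}f(s)^n\leq C\,s\,f(s)^n .
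\]
In the same range, $(1-r)^{-1/n}\leq|s'(r)|\leq4(1-r)^{-1/n}$. Hence $s\leq8(1-r)^{\frac{n-1}n}$, and
\[
s^{n+1}\leq C(1-r)^{n-\frac1n}\leq C(1-r)^n|s'(r)| .
\]
The part of the integral over $\{\frac12<r<1\}$ is therefore at most
\[
C\int_{1/2}^1\frac{s(r)\,f(s(r))^n}{(1-r)^n}\,dr
\leq C\int_0^\infty\frac{f(s)^n}{s^n}\,ds
\leq C\Big(\frac n{n-1}\Big)^n\int_0^\infty|f'|^nds\leq C,
\]
by the classical Hardy inequality on the half-line and \eqref{eq:energy}.
\end{proof}

We close with a comment on the origin of the weight. Let $\rho=\ln\frac{1+r}{1-r}$ be the hyperbolic distance to $0$. The usual proof of $\mathcal H\geq0$ integrates $|u|^n$ against the hyperbolic divergence of the unit radial field $\partial_\rho$, which is at least $n-1$. If the field is shortened to $(1-w)\partial_\rho$, then only the fraction $1-w$ of the energy is spent, and the fraction $w$ of the Hardy term is left unpaid. But the divergence gains the term $-dw/d\rho$, and this covers the deficit exactly when $-dw/d\rho=\frac{n-1}nw$. The solution equal to $1$ at the origin is $w=e^{-\frac{n-1}n\rho}$, which is the weight in \eqref{eq:key}. This choice is adapted to the Hardy potential, and we make no claim about the more general potentials considered at the end of \cite{N} and in \cite{DGLL}.

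\end{document}
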